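# A short proof of a stronger lower bound for sketching connectivity and spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Tan proved that deciding connectivity or finding a spanning tree in the distributed sketching model, with tiny error $\delta$, requires messages of $\Omega(\min\{n,\log(1/\delta)\}^{1/3})$ bits. We give a short, self-contained proof of the stronger bound $\Omega(\min\{n^{1/2},(\log(1/\delta))^{1/3}\})$. In particular, the deterministic lower bound for both problems rises from $\Omega(n^{1/3})$ to $\Omega(\sqrt n)$. The proof consists of two short lemmas and a pigeonhole argument.

## 1. Introduction

In the distributed sketching model [2], the input is a simple graph on the vertex set $[n]=\{1,\dots,n\}$. Each vertex sees its own ID, its set of neighbors and a shared random string, and sends one message to a referee. The referee sees the random string and the messages, labelled by sender. We consider two problems.

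- **Connectivity:** decide whether the graph is connected.
- **Spanning tree:** given the promise that the graph is connected, output a spanning tree.

A protocol has error at most $\delta$ if it fails with probability at most $\delta$ on every valid input. Logarithms are to base 2, and $\log(1/0)=\infty$.

**Previous results.** For inverse-polynomial error, the sketches of Ahn, Guha and McGregor [1] solve both problems with $O(\log^3 n)$ bits per vertex. Nelson and Yu [5] proved this optimal for spanning forests, and Yu [10] did so for connectivity. For deterministic connectivity, the best known upper bound is $n/3+3\log n$ bits, due to Holm and Lolck [3].

The best previous lower bound for tiny error is due to Robinson and Tan [8, Theorem 1]. For $\delta\le n^{-\log^8 n}$, both problems require worst-case message length
$$\Omega\big(\min\{n,\log(1/\delta)\}^{1/3}\big).\tag{1}$$
To our knowledge, theirs is the only previous proof of (1).

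**Our result.**

> **Theorem.** Suppose a protocol solves connectivity or spanning tree on $n$-vertex graphs with error at most $\delta\in[0,1]$, using messages of at most $B$ bits. Then
> $$B+1\ \ge\ \tfrac1{23}\,\min\big\{\,n^{1/2},\ (\log(1/\delta))^{1/3}\,\big\}.$$

This implies (1) in its full range, since $n^{1/2}\ge n^{1/3}$ and the minimum tends to infinity in that range. It improves on (1) whenever $\log(1/\delta)=\omega(n)$. For deterministic protocols it gives $B=\Omega(\sqrt n)$.

**What is new in the proof.** We keep the basic plan of [8], whose graphs descend from [5, 10]. Many *center* vertices each have two neighborhoods on which they send the same message. The vertices that notice the difference are too few to report all the centers' choices.

In [8], the common part of a center's two neighborhoods consists of vertices private to that center. This is why their graphs need $\Theta(B^3)$ vertices. We instead find a collision of messages that survives complementation. It gives each center two possible common parts, both inside one shared set of $O(B)$ vertices. We choose between them *after* applying the pigeonhole principle. Private vertices are then unnecessary, $O(B^2)$ vertices suffice, and one construction handles both problems.

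The smaller construction also shortens the rest of the argument. The proof in [8] has fifteen lemmas. It uses the Karpovsky–Milman theorem on ternary VC dimension [4], multinomial estimates, an error analysis of a four-stage hard distribution, and an entropy inequality. Here one union bound removes the randomness, and we then exhibit two graphs that the referee confuses. No outside result is used beyond basic linear algebra.

**Other credits.** Lemma 1 is a reformulation of Pajor's version of the Sauer–Shelah lemma [6]. We include the standard polynomial proof, in the style of Smolensky [9]. Graphs consisting of two small cliques with many attached vertices, and simultaneous collisions of several messages, also appear in Robinson and Tan's earlier work on $k$-edge connectivity [7].

## 2. Fooling one vertex

Fix an integer $b\ge1$, and put $q=60b$ and $U=[q]$.

**Lemma 1.** *Let $\mathcal Y$ be a family of subsets of $U$, and choose a set $A_Y\subseteq Y$ for each $Y\in\mathcal Y$. Then at least $|\mathcal Y|$ sets $X\subseteq U$ satisfy $X\cap Y=A_Y$ for some $Y\in\mathcal Y$.*

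*Proof.* Identify $X$ with its indicator vector $x\in\{0,1\}^U$. The condition $X\cap Y=A_Y$ has indicator function
$$p_Y(x)=\prod_{u\in A_Y}x_u\prod_{u\in Y\setminus A_Y}(1-x_u).$$
These multilinear polynomials have distinct leading monomials $\prod_{u\in Y}x_u$, so they are linearly independent as functions on $\{0,1\}^U$. Hence the union of their supports contains at least $|\mathcal Y|$ points. ∎

Let $f$ be a function on the subsets of $U$, and let $U$ be partitioned into four parts $T_0,T_1,D_0,D_1$. A **switch** for $f$ is a set $Y\subseteq U$ that meets all four parts and satisfies
$$f\big(Y\cap(T_i\cup D_0)\big)=f\big(Y\cap(T_i\cup D_1)\big)\qquad\text{for both } i=0 \text{ and } i=1.\tag{2}$$

**Lemma 2.** *Suppose $f$ takes at most $2^b$ values. Place each element of $U$ in one of the four parts, independently and uniformly. Then $f$ has a switch with probability at least $1/2$.*

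*Proof.* For a given $Y\subseteq U$, label each $A\subseteq Y$ with
$$\big(\,f(A),\ f(Y\setminus A),\ |A|,\ \min A,\ \min(Y\setminus A)\,\big),$$
where $\min\emptyset=0$. There are at most $4^b(q+1)^3\le2^{20b}$ labels. Call two distinct subsets of $Y$ *twins in $Y$* if they have the same label.

Put $S=T_0\cup D_0$ and $S'=T_0\cup D_1$. These are independent uniform subsets of $U$.

*If $S\cap Y$ and $S'\cap Y$ are twins in $Y$, then $Y$ is a switch.* Indeed, the first two entries of the label give (2) for $i=0$ and $i=1$. Twins are distinct and have equal size, so neither contains the other. Thus $Y$ meets both $D_0=S\setminus S'$ and $D_1=S'\setminus S$. In particular, the twins and their complements in $Y$ are nonempty. The common minimum of the twins lies in $Y\cap T_0$, and the common minimum of their complements lies in $Y\cap T_1$.

It remains to find such a $Y$. Let $\mathcal Y_S$ be the family of sets $Y$ for which $S\cap Y$ has a twin in $Y$. In any $Y$, at most one subset per label has no twin. So, for a uniform $Y\subseteq U$ independent of $S$,
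$$\Pr[Y\notin\mathcal Y_S]\ \le\ 2^{20b}\,\mathbb E\big[2^{-|Y|}\big]\ =\ 2^{20b}(3/4)^{60b}\ <\ \tfrac12,$$
where we used $(3/4)^5<1/4$. Hence $\mathbb E_S|\mathcal Y_S|\ge 2^q/2$.

Now fix $S$. For each $Y\in\mathcal Y_S$, let $A_Y$ be a twin of $S\cap Y$ in $Y$. By Lemma 1, at least $|\mathcal Y_S|$ of the $2^q$ choices of $S'$ satisfy $S'\cap Y=A_Y$ for some $Y\in\mathcal Y_S$. Each such choice yields a switch. Averaging over $S$ proves the lemma. ∎

## 3. Proof of the theorem

Let $b=B+1$, so that there are at most $2^b$ possible messages. Keep $q=60b$ and $U=[q]$, and put $m=3qb$. We derive a contradiction from the assumptions
$$n\ \ge\ m=180\,b^2\qquad\text{and}\qquad\log(1/\delta)\ >\ qm=10800\,b^3.$$
This proves the theorem, because $180<23^2$ and $10800<23^3$.

**Step 1: fix the randomness.** Let $\mathcal G$ be the family of graphs on $[n]$ in which every edge meets $U$ and every vertex $v>m$ is a leaf attached to vertex $1$. Such a graph is determined by the neighbors in $U$ of the vertices $1,\dots,m$. Hence $|\mathcal G|\le2^{qm}$, and $\delta|\mathcal G|<1$.

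By a union bound, some random string makes the protocol correct on every valid input in $\mathcal G$. Fix this string. For $v\notin U$ and $A\subseteq U$, let $f_v(A)$ be the message of $v$ when its neighborhood is $A$. If $A$ occurs in no valid input, take the empty message.

**Step 2: build the graphs.** Apply Lemma 2 to the functions $f_{q+1},\dots,f_m$, of which there are at least $2qb$. By linearity of expectation, some partition $U=T_0\cup T_1\cup D_0\cup D_1$ gives at least half of them a switch. Fix this partition, a set $C\subseteq\{q+1,\dots,m\}$ of $qb$ *centers*, and a switch $Y_c$ for $f_c$ for each $c\in C$. All four parts are nonempty, since a switch meets each of them. Write $D=D_0\cup D_1$, and set
$$W=\begin{cases}T_0\cup D_0&\text{for connectivity,}\\ T_1&\text{for spanning tree.}\end{cases}$$

For $y,z\in\{0,1\}^C$, let $G(y,z)\in\mathcal G$ be the graph with exactly the following edges:

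- a clique on $W$ and a clique on $U\setminus W$;
- edges from each center $c$ to all vertices of $Y_c\cap(T_{y_c}\cup D_{z_c})$;
- an edge from each vertex outside $U\cup C$ to vertex $1$.

Call a center a *link* if it has neighbors in both cliques. The vertices outside $U$ are pairwise nonadjacent, and each has a neighbor in $U$. So $G(y,z)$ is connected if and only if it has a link. Moreover, every spanning tree contains an edge from some link to $U\setminus W$.

**Step 3: apply the pigeonhole principle.** Only the messages of vertices in $D$ can depend on $z$. For centers this follows from (2). For vertices outside $C\cup D$, the neighborhood itself does not depend on $z$.

The neighborhoods of vertices in $D$ do not depend on $y$, so their list of messages is a function of $z$ alone. This function takes at most $2^{|D|b}<2^{qb}=2^{|C|}$ values. Therefore there are $z\ne z'$ such that
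$$\text{for every } y,\text{ the referee receives the same messages on } G(y,z)\text{ and } G(y,z').\tag{3}$$

**Step 4: choose $y$.** Recall that each $Y_c$ meets all four parts.

*Connectivity.* The cliques are $T_0\cup D_0$ and $T_1\cup D_1$, so $c$ is a link of $G(y,z)$ exactly when $y_c\ne z_c$. Take $y=z$. Then $G(z,z)$ is disconnected and $G(z,z')$ is connected. By (3), the referee errs on one of them.

*Spanning tree.* The cliques are $T_1$ and $U\setminus T_1$, so $c$ is a link exactly when $y_c=1$. Take $y=z\oplus z'$, which is nonzero. Then $G(y,z)$ and $G(y,z')$ are both connected. Every spanning tree of $G(y,z)$ contains an edge from some link $c$ to $D_{z_c}$. Since $y_c=1$, we have $z'_c\ne z_c$, so this edge is absent from $G(y,z')$. The two graphs therefore have no common spanning tree. By (3), the referee errs on one of them.

In both cases the protocol errs on a valid input in $\mathcal G$, contradicting Step 1. ∎

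## References

1. K. J. Ahn, S. Guha and A. McGregor. Analyzing graph structure via linear measurements. *SODA*, 2012.
2. F. Becker, M. Matamala, N. Nisse, I. Rapaport, K. Suchan and I. Todinca. Adding a referee to an interconnection network: What can(not) be computed in one round. *IPDPS*, 2011.
3. J. Holm and D. R. Lolck. Deterministic distributed graph connectivity sketching: Beating the naive sketch. arXiv:2611.32155, 2026.
4. M. G. Karpovsky and V. D. Milman. Coordinate density of sets of vectors. *Discrete Mathematics* 24, 1978.
5. J. Nelson and H. Yu. Optimal lower bounds for distributed and streaming spanning forest computation. *SODA*, 2019.
6. A. Pajor. *Sous-espaces $\ell_1^n$ des espaces de Banach*. Hermann, 1985.
7. P. Robinson and M. M. Tan. Deterministic lower bounds for $k$-edge connectivity in the distributed sketching model. *PODS*, 2026. arXiv:2507.11257.
8. P. Robinson and M. M. Tan. Polynomial lower bounds for distributed graph sketching with tiny error: Connectivity and spanning tree construction. arXiv:2609.05795, 2026.
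9. R. Smolensky. Well-known bound for the VC-dimension made easy. *Computational Complexity* 6, 1997.
10. H. Yu. Tight distributed sketching lower bound for connectivity. *SODA*, 2021. arXiv:2007.12323.
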